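# Optimal corrections to robustness metrics for quantum optimal control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust quantum optimal control minimizes a discretized error susceptibility, and an optimizer can exploit the discretization error. The order-$j$ commutator correction of Kamen *et al.* reduces this error to $\mathcal O(\Delta t^{j+1})$. We introduce a correction of the same operator rank with error $\mathcal O(\Delta t^{2j+2})$ and an explicit, dimension-independent bound. We prove that, once the dimension $d$ exceeds the rank, no estimator of that rank improves its order or its leading constant. Rank also limits which pulses a metric recognizes as robust. With unrestricted controls and variable timesteps, every gate has a universally robust implementation in $5d-1$ piecewise-constant steps, and at least $d+1$ are necessary. The order-$j$ metric cannot vanish with fewer than $d^2/(j+1)$. Finally, we determine the asymptotically minimal control effort for universal robustness of an arbitrary gate, previously known for the identity.

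## I. Introduction

Drift and miscalibration add small coherent errors to the Hamiltonian of a quantum device. Robust controls steer the system so that these errors average out over a gate. Numerically, one minimizes a first-order susceptibility, either to known errors [1] or to all errors at once [2].

Kamen *et al.* [3] showed that the discretization of this susceptibility matters. Their optimizer kept reducing the usual toggling-frame sum after the true susceptibility had saturated. They repaired the sum with a truncated commutator series and tested it numerically. They also found, for an iSWAP gate, that targeting known errors outperforms universal robustness. Their study leaves open how accurate a correction can be, and how many knot points and how much control effort robustness requires.

Parts of these questions have been answered elsewhere. Exact evaluation is possible by propagating an adjoint state for each error [1,4] or by diagonalizing every Hamiltonian [5]. Toggling estimators avoid both. Zeng and Deng showed that a universally robust schedule of discrete unitaries needs $d^2$ elements [6]. Eulerian decoupling [7] and dynamically corrected gates [8] achieve universal robustness with bounded controls, using at least order $d^2$ segments. Yang *et al.* constructed smooth universally robust paths [9]. Balada Gaggioli proved that one of these is optimal for the identity and left other gates open [10].

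Our contributions are as follows:

- We construct a corrected toggling metric that doubles the order of Ref. [3] at equal rank and beats Gauss quadrature by a factor exponential in the rank. We prove a matching lower bound, including the leading constant.
- We show that the number of piecewise-constant steps needed for a universally robust gate is $\Theta(d)$. Any fixed-order metric demands $\Omega(d^2)$.
- We show that the minimal effort for universal robustness is $\pi d^2/\sqrt3+\mathcal O(d)$ for every gate. For the diagonal errors studied in Ref. [3], it is $\Theta(d)$.

Sec. II fixes the setting. Sec. III introduces the new metric and its optimality. Sec. IV compares metrics by accuracy and by knot count. Sec. V treats control effort, and Sec. VI concludes. All results are analytic, and the proofs are in the appendices.

## II. Trajectory optimization

A closed system of dimension $d\ge2$ obeys $i\partial_tU=H(t)U$ with $U(0)=I$. It implements a gate $G$ if $U(t_f)=G$ up to a global phase. Under *zero-order hold*, the Hamiltonian equals $H_k$ on the $k$th of $N$ steps, so

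$$U_{k+1}=e^{-iH_k\Delta t_k}U_k,\qquad k=1,\dots,N. \tag{1}$$

Direct trajectory optimization treats states, controls, and timesteps as decision variables, with Eq. (1) as a constraint [3]. We consider trajectories that satisfy it, and we write $w_k=\Delta t_k/t_f$.

We use the normalized Frobenius norm, $\|A\|^2=\mathrm{Tr}(A^\dagger A)/d$, and the operator norm, $\|A\|_\infty$. The step size is measured by a number $\theta>0$ such that $\Delta t_k\|H_k\|_\infty\le\theta$ for all $k$.

## III. Robustness metrics

### A. First-order susceptibility

The susceptibility to an error $E$ is

$$\mathcal E(E)=\Big\|\frac1{t_f}\int_0^{t_f}U^\dagger EU\,dt\Big\|^2=\Big\|\sum_kw_k\,U_k^\dagger S_k(E)U_k\Big\|^2, \tag{2}$$

where

$$S_k(E)=\int_0^1e^{isH_k\Delta t_k}\,E\,e^{-isH_k\Delta t_k}\,ds. \tag{3}$$

The *universal* susceptibility $\mathcal E_U$ is the mean of $\mathcal E(P)$ over an orthonormal basis of the traceless Hermitian matrices, such as the nontrivial Pauli strings. It agrees with the metrics of Refs. [2,3] up to normalization and the constant contribution of the identity. A pulse is *universally robust* if $\mathcal E_U=0$.

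### B. Discretization: Rank and step error

A *rank-$r$ estimator* $\hat{\mathcal E}$ replaces $S_k$ in Eq. (2) by a Hermiticity-preserving map

$$\hat S_k(E)=\sum_{n=1}^rV_nEV_n'. \tag{4}$$

The matrices $V_n,V_n'$ may depend arbitrarily on the trajectory, but not on $E$. Once they are prepared, each error operator costs $2r$ matrix products per step. The *step error* is

$$\delta_k=\sup_{E\ne0}\frac{\|S_k(E)-\hat S_k(E)\|}{\|E\|}. \tag{5}$$

The supremum is the same over Hermitian and over complex $E$, because writing $E=E_1+iE_2$ with $E_1,E_2$ Hermitian splits both squared norms.

The order-$j$ correction of Ref. [3] is

$$\hat S_k(E)=\sum_{n=0}^j\frac{(i\Delta t_k)^n}{(n+1)!}\,\mathrm{ad}^n_{H_k}(E). \tag{6}$$

Collecting the powers of $H_k$ to the left of $E$ puts it in the form of Eq. (4) with $r=j+1$. Any $r$-node quadrature of Eq. (3) is also a rank-$r$ estimator.

The step error controls the whole trajectory. With $\bar\delta=\sum_kw_k\delta_k$, the triangle inequality gives

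$$\big|\mathcal E(E)^{1/2}-\hat{\mathcal E}(E)^{1/2}\big|\le\bar\delta\,\|E\|,\qquad\big|\mathcal E_U^{1/2}-\hat{\mathcal E}_U^{1/2}\big|\le\bar\delta. \tag{7}$$

For errors $E_k$ that change between steps, the first bound becomes $\sum_kw_k\delta_k\|E_k\|$.

### C. A projected approach

We project the time dependence of the propagator orthogonally onto $r$ functions. Eq. (3) is quadratic in the propagator, so the cross terms vanish and only the square of the projection error remains.

Take the Chebyshev frequencies

$$\omega_m=\theta\cos\frac{(2m-1)\pi}{2r},\qquad m=1,\dots,r.$$

Let $h_1,\dots,h_r$ be an orthonormal basis of $\mathrm{span}\{e^{-i\omega_ms}\}$ in $L^2[0,1]$. These scalar functions are fixed before the optimization. The *projected* estimator is

$$\hat S_k(E)=\sum_{n=1}^rK_n^\dagger EK_n,\qquad K_n=\int_0^1\overline{h_n(s)}\,e^{-isH_k\Delta t_k}\,ds. \tag{8}$$

For $r=1$, it averages the propagator over the step and then conjugates $E$ by the average.

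Define

$$c_r=\frac{(r!)^2}{(2r)!\,(2r+1)!},\qquad\varepsilon_r=4c_r\Big(\frac\theta2\Big)^{2r},\qquad\eta=\frac{(r+5)\theta^2}{8\pi^2}. \tag{9}$$

Our main result is proved in Appendix A.

**Theorem 1.** *Suppose $\eta<1$. In every dimension, and whenever $\Delta t_k\|H_k\|_\infty\le\theta$, the projected estimator satisfies*

$$\delta_k=\Big\|I-\sum_nK_n^\dagger K_n\Big\|_\infty\le\frac{\varepsilon_r}{(1-\eta)^2}. \tag{10}$$

*If $d>r$, there is an $H_k$ with $\Delta t_k\|H_k\|_\infty=\theta$ on which every rank-$r$ estimator satisfies*

$$\delta_k\ge(1-\eta)^2\,\varepsilon_r. \tag{11}$$

The best worst-case error at rank $r$ is therefore $\varepsilon_r[1+\mathcal O(r\theta^2)]$, and Eq. (8) attains it. The condition $d>r$ is necessary, since Eq. (8) is exact when the frequencies include all eigenvalues of $H_k\Delta t_k$.

Eqs. (7) and (10) limit the over-fitting observed in Ref. [3]. If an optimizer drives the projected metric to zero, the true susceptibility is at most $\varepsilon_r^2\|E\|^2/(1-\eta)^4$.

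The estimator can be made polynomial in the decision variables at fixed $t_f$. Truncating the exponential in Eq. (8) at degree $\nu$ keeps the rank and adds at most $2\rho+\rho^2$ to $\delta_k$, where $\rho=\theta^{\nu+1}/(\nu+1)!$. Any $\nu\ge2r$ retains the optimal leading term. The required powers of $H_k$ are shared by all error operators.

## IV. Comparative analysis

### A. Comparing accuracy

Table I compares three estimators of equal rank. The projected estimator has twice the order of the commutator series. Its leading constant is smaller than that of Gauss–Legendre quadrature by the factor $16^r/[4\binom{2r}r]\ge4^r/2$.

| Estimator of rank $r=j+1$ | Worst-case step error, leading term | Value at $j=4$, $\theta=1/2$ |
|---|---|---|
| Commutator series [3] | $(2\theta)^r/(r+1)!$ | $1.4\times10^{-3}$ |
| Gauss–Legendre [11] | $c_r(2\theta)^{2r}/\binom{2r}r$ | $3.9\times10^{-13}$ |
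| Projected, Eq. (8) | $4c_r(\theta/2)^{2r}$ | $3.8\times10^{-16}$ |

*Table I. The last column evaluates the formulas at the correction order highlighted in Ref. [3].*

If only the commutators in Eq. (6) are available, the order can still be doubled by using both ends of each step. The classical two-point Hermite rule, which also underlies the integrators of Ref. [12], replaces $U_k^\dagger S_k(E)U_k$ by

$$\sum_{n=0}^{r-1}\frac{r!\,(2r-n-1)!}{(2r)!\,(r-n-1)!\,(n+1)!}\Big[U_k^\dagger C_nU_k+(-1)^nU_{k+1}^\dagger C_nU_{k+1}\Big], \tag{12}$$

where $C_n=(i\Delta t_k\,\mathrm{ad}_{H_k})^n(E)$. Its step error is at most $c_r(2\theta)^{2r}$, which is $16^r/4$ times $\varepsilon_r$.

Theorem 1 amounts to a low-rank approximation result for a sinc kernel. Approximation by sections of a kernel is familiar from the theory of $n$-widths [13,14], and Legendre and Chebyshev expansions are standard tools for bounding sinc spectra [15,16]. To our knowledge, the matching bounds in Eqs. (10) and (11) are new.

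### B. Comparing knot counts

Rank also determines how many knot points a metric needs before it can report robustness. The next result places no restriction on $\theta$. Its construction allows arbitrary Hermitian $H_k$ and unequal timesteps, while its lower bounds hold for any control set.

**Theorem 2.**

*(a) Every gate has a universally robust zero-order-hold implementation with $N=5d-1$.*

*(b) Every universally robust zero-order-hold pulse has $N\ge d+1$.*

*(c) Consider a rank-$r$ estimator for which $Q=\sum_kw_kU_k^\dagger\hat S_k(I)U_k$ is invertible. If $\hat{\mathcal E}_U=0$, then $N\ge d^2/r$. For Eq. (6), where $Q=I$, every pulse satisfies*

$$\hat{\mathcal E}_U\ge\frac1{d^2-1}\Big(\frac{d^2}{(j+1)N}-1\Big). \tag{13}$$

The proofs are in Appendices B and C. For $r=1$, part (c) recovers the count of Ref. [6], whose rank argument it extends. Part (a) shows that this count does not constrain the number of physical control segments. One segment can sweep through $d$ linearly independent unitaries, but a rank-$r$ estimator registers at most $r$ of them.

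Consequently, the commutator correction assigns a nonzero susceptibility to the exactly robust pulses of part (a) whenever $j+1\le d/5$. Recognizing such pulses requires an exact method or a rank proportional to $d$.

## V. Practical robustness: Arbitrary gates

We measure control effort by duration times root-mean-square amplitude:

$$\mathcal A^2=t_f\int_0^{t_f}\|H(t)\|^2dt. \tag{14}$$

Let $\mathcal A_U(G)$ be the infimum of $\mathcal A$ over universally robust implementations of $G$ with unrestricted $H(t)$. Let $\mathcal A_D(G)$ be the infimum when robustness is required only against traceless diagonal errors. For two qubits, these are spanned by $Z_1$, $Z_2$, and $Z_1Z_2$, the errors targeted in Ref. [3].

**Theorem 3.** *For every gate $G$,*

$$\frac\pi{\sqrt3}(d^2-1)\le\mathcal A_U(G)\le\frac\pi{\sqrt3}(d^2+30d), \tag{15}$$

$$\frac\pi{\sqrt3}(d-1)\le\mathcal A_D(G)\le2\pi(d+1). \tag{16}$$

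*Zero-order-hold pulses meet both upper bounds. The pulse of Theorem 2(a) has $\mathcal A\le\pi(2d^2+11d)/\sqrt3$.*

In our normalization, Ref. [10] gives $\mathcal A_U(I)=\pi\sqrt{(d^4-1)/3}$. Our lower bounds adapt the mode-counting argument of Refs. [10,17] to open paths. The main new ingredient is the upper bound in Eq. (15), which shows that, to leading order in $d$, a universally robust gate costs no more than a universally robust idle.

The theorem gives rigorous counterparts to two numerical observations of Ref. [3]. First, restricting attention to diagonal errors saves a factor $\Theta(d)$ in effort for every gate.

Second, the uncorrected metric can report robustness that is physically impossible. On two or more qubits, cycle through all $d^2$ Pauli strings in Gray-code order using single-qubit $\pi$ pulses of equal duration. The $j=0$ universal metric is then exactly zero, and $\mathcal A=\pi d^2/2$. This effort lies below the lower bound in Eq. (15), so no pulse of that effort is universally robust.

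## VI. Conclusion

We determined the best accuracy of a toggling metric of given rank, up to an explicit factor that tends to one with the timestep. The estimator that attains it doubles the order of the commutator correction and bounds the true susceptibility of the optimized pulse. We also showed that universally robust gates need only $\Theta(d)$ steps, and we found their minimal effort to leading order in $d$.

Some limitations remain. Theorem 1 establishes optimality per step and at fixed rank, and it makes no claim about solver run time. Our pulses use unrestricted Hamiltonians and variable timesteps, without curvature constraints. The sharp constants in the knot count and in Eq. (16) remain open, as does the exact minimum time for a general gate under a peak-amplitude bound.

## Appendix A: Step errors

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ denote the inner product and norm of $L^2[0,1]$, antilinear in the first argument. Put $e_x(s)=e^{-ixs}$. In an eigenbasis of $H_k\Delta t_k$, with eigenvalues $x_a\in[-\theta,\theta]$,

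$$S_k(E)_{ab}=\langle e_{x_a},e_{x_b}\rangle E_{ab}. \tag{A1}$$

### 1. Distance to a span of exponentials

For a set $\Omega$ of $r$ distinct real numbers, define

$$\mathcal W_\Omega=\mathrm{span}\{e_\omega:\omega\in\Omega\},\qquad p_\Omega(x)=\prod_{\omega\in\Omega}(x-\omega),\qquad L_\Omega=p_\Omega(i\partial_s).$$

Let $\mathcal V_r$ be the Sobolev space of functions with $r$ square-integrable derivatives whose derivatives of orders $0,\dots,r-1$ vanish at both endpoints.

For $\phi\in\mathcal V_r$, integration by parts gives $\langle L_\Omega\phi,e_x\rangle=p_\Omega(x)\langle\phi,e_x\rangle$. Hence $L_\Omega\mathcal V_r\subseteq\mathcal W_\Omega^\perp$.

Conversely, let $h\perp\mathcal W_\Omega$. The solution of $L_\Omega\phi=h$ with zero initial data is $\phi(s)=\int_0^sg(s-t)h(t)\,dt$, where the impulse response $g$ lies in $\mathcal W_\Omega$. For $n<r$, the value $\phi^{(n)}(1)=\int_0^1g^{(n)}(1-t)h(t)\,dt$ is a linear combination of the $\langle e_\omega,h\rangle$, so it vanishes. Thus $L_\Omega\mathcal V_r=\mathcal W_\Omega^\perp$, and

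$$\mathrm{dist}(e_x,\mathcal W_\Omega)=|p_\Omega(x)|\sup_{0\ne\phi\in\mathcal V_r}\frac{|\langle\phi,e_x\rangle|}{\|L_\Omega\phi\|_2}. \tag{A2}$$

To bound the numerator, choose $f$ with $f^{(r)}=e_x$. Let $\tilde f$ be its polynomial interpolant at the zeros of $q_r$, the monic Legendre polynomial of degree $r$ on $[0,1]$. The Hermite–Genocchi formula gives $|f-\tilde f|\le|q_r|/r!$, and $\|q_r\|_2=r!\sqrt{c_r}$. Integrating by parts $r$ times,

$$|\langle\phi,e_x\rangle|=|\langle\phi^{(r)},f-\tilde f\rangle|\le\sqrt{c_r}\,\|\phi^{(r)}\|_2. \tag{A3}$$

For the denominator, take $\psi\in\mathcal V_2$. Wirtinger's inequalities give $\|\psi\|_2\le\|\psi'\|_2/\pi$ and $\|\psi'\|_2\le\|\psi''\|_2/(2\pi)$. The second holds because $\psi'$ has zero mean and equal endpoint values. Therefore

$$\Big(1-\frac{\omega^2}{2\pi^2}\Big)\|\psi''\|_2\le\|\psi''+\omega^2\psi\|_2\le\Big(1+\frac{\omega^2}{2\pi^2}\Big)\|\psi''\|_2. \tag{A4}$$

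A pair $\pm\omega\in\Omega$ contributes the factor $-(\partial_s^2+\omega^2)$ to $L_\Omega$. The remaining factors map $\mathcal V_r$ into $\mathcal V_2$. Eq. (A4) therefore lets us replace such pairs by $\partial_s^2$ one at a time.

### 2. Upper bound

Let $\Omega=\{\omega_m\}$, and let $\Pi$ be the orthogonal projector onto $\mathcal W_\Omega$. Eq. (8) multiplies $E_{ab}$ by $\langle\Pi e_{x_a},\Pi e_{x_b}\rangle$. The difference $S_k-\hat S_k$ thus multiplies $E_{ab}$ by

$$R_{ab}=\langle(1-\Pi)e_{x_a},(1-\Pi)e_{x_b}\rangle.$$

By Cauchy–Schwarz,

$$\delta_k=\max_{a,b}|R_{ab}|=\max_aR_{aa}=\max_a\mathrm{dist}(e_{x_a},\mathcal W_\Omega)^2. \tag{A5}$$

The $R_{aa}$ are the eigenvalues of $I-\sum_nK_n^\dagger K_n$, which proves the equality in Eq. (10).

The set $\Omega$ consists of pairs $\pm\omega$ and possibly zero, with $\sum_{\omega>0}\omega^2\le r\theta^2/4$. Eq. (A4) gives

$$\|L_\Omega\phi\|_2\ge\Big(1-\frac{r\theta^2}{8\pi^2}\Big)\|\phi^{(r)}\|_2\ge(1-\eta)\|\phi^{(r)}\|_2.$$

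Moreover, $p_\Omega$ is the monic Chebyshev polynomial of $[-\theta,\theta]$, so $|p_\Omega|\le2(\theta/2)^r$ on that interval. Substituting these bounds and Eq. (A3) into Eq. (A2) proves Eq. (10).

Taylor truncation changes each $e_x$ by at most $\rho$ in norm. It therefore changes each multiplier $\langle\Pi e_{x_a},\Pi e_{x_b}\rangle$ by at most $2\rho+\rho^2$.

### 3. Lower bound

Give $H_k\Delta t_k$ the eigenvalues $\xi_a=\theta\cos(a\pi/r)$ for $a=0,\dots,r$, and set any remaining eigenvalues to zero. Let $\Omega_a=\{\xi_b:b\ne a\}$.

We apply Eq. (A2) with $\phi_0=s^r(1-s)^r$. The beta integral and integration by parts give $\int\phi_0=\sqrt{c_r}\,\|\phi_0^{(r)}\|_2$. The density proportional to $\phi_0$ has mean $1/2$ and variance $1/[4(2r+3)]\le1/20$. Using $\cos y\ge1-y^2/2$,

$$|\langle\phi_0,e_{\xi_a}\rangle|\ge\Big(1-\frac{\theta^2}{40}\Big)\sqrt{c_r}\,\|\phi_0^{(r)}\|_2. \tag{A6}$$

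The set $\Omega_a$ has at most one unpaired nonzero element $\omega$. The other factors of $L_{\Omega_a}$ send $\phi_0$ to a function $\psi\in\mathcal V_1$ that is real up to a constant phase. For such $\psi$,

$$\|(i\partial_s-\omega)\psi\|_2^2=\|\psi'\|_2^2+\omega^2\|\psi\|_2^2\le\Big(1+\frac{\omega^2}{2\pi^2}\Big)^2\|\psi'\|_2^2.$$

Treating this factor first and then the pairs,

$$\|L_{\Omega_a}\phi_0\|_2\le\|\phi_0^{(r)}\|_2\prod_{\xi_b>0}\Big(1+\frac{\xi_b^2}{2\pi^2}\Big).$$

Since $\sum_{\xi_b>0}\xi_b^2\le(r+3)\theta^2/4$, the reciprocal of the product is at least $1-(r+3)\theta^2/(8\pi^2)$. Together with Eq. (A6) and $40>4\pi^2$, this gives

$$\mathrm{dist}(e_{\xi_a},\mathcal W_{\Omega_a})\ge(1-\eta)\sqrt{c_r}\,|p_{\Omega_a}(\xi_a)|. \tag{A7}$$

The monic Chebyshev polynomial equals $(-1)^a\,2(\theta/2)^r$ at $\xi_a$, and its $r$th divided difference is one. Since $p_{\Omega_a}(\xi_a)$ has sign $(-1)^a$,

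$$\sum_{a=0}^r\frac1{|p_{\Omega_a}(\xi_a)|}=\frac1{2(\theta/2)^r}. \tag{A8}$$

Now take any estimator of the form (4). The $(r+1)\times(r+1)$ matrix

$$M_{ab}=\langle a|\hat S_k(|a\rangle\langle b|)|b\rangle=\sum_{n=1}^r(V_n)_{aa}(V_n')_{bb}$$

has rank at most $r$, so $Mv=0$ for some $v\ne0$. By Eqs. (5) and (A1), $|\langle e_{\xi_a},e_{\xi_b}\rangle-M_{ab}|\le\delta_k$. The function $f=\sum_av_ae_{\xi_a}$ is nonzero and satisfies

$$\|f\|_2^2=\sum_{a,b}\bar v_a\big(\langle e_{\xi_a},e_{\xi_b}\rangle-M_{ab}\big)v_b\le\delta_k\Big(\sum_a|v_a|\Big)^2.$$

On the other hand, $|v_a|\,\mathrm{dist}(e_{\xi_a},\mathcal W_{\Omega_a})\le\|f\|_2$ for each $a$. Eqs. (A7) and (A8) then give

$$\sum_a|v_a|\le\frac{\|f\|_2}{(1-\eta)\sqrt{\varepsilon_r}}.$$

Combining the last two displays proves Eq. (11).

### 4. Other estimators

For an eigenvalue difference $x\in[-2\theta,2\theta]$, the error multiplier of Eq. (6) is the Taylor remainder

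$$\frac{(ix)^r}{r!}\int_0^1(1-s)^re^{ixs}\,ds.$$

For $\theta\le\pi/2$, its largest modulus lies between $\cos\theta\,(2\theta)^r/(r+1)!$ and $(2\theta)^r/(r+1)!$.

For real $f$, the $r$-node Gauss remainder on $[0,1]$ is $c_rf^{(2r)}(\zeta)/\binom{2r}r$ for some $\zeta\in[0,1]$ [11]. By symmetry it suffices to apply this to $\cos[x(s-1/2)]$, which gives the entry in Table I.

Finally, let $f(s)=U^\dagger EU$ along step $k$. Integrating by parts $2r$ times shows that the error of Eq. (12) is

$$\frac{(-1)^r}{(2r)!}\int_0^1s^r(1-s)^rf^{(2r)}(s)\,ds.$$

The stated bound follows from $\|f^{(2r)}\|\le(2\theta)^{2r}\|E\|$.

## Appendix B: Robust pulses

Set $t_f=1$ and ignore global phases. The *contribution* of part of a pulse is the integral of $U^\dagger EU$ over that part. A step adds $\|H_k\Delta t_k\|^2/\Delta t_k$ to $\mathcal A^2$, which we call its *cost*.

The constructions build on Euler tours [7], on translated copies of the gate [8], and on traversing one arc twice at double speed to change the endpoint [9]. Two further observations give the linear step count. A whole loop of the tour can be a single step. Also, in the eigenbasis of the gate, only $d$ translated copies of it are needed, rather than $d^2$.

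### 1. A zigzag to the gate

Let $Y$ be unitary with $Y^d\propto I$. Choose Hermitian $\Lambda,\Lambda'$ of operator norm at most $\pi$ with $e^{-i\Lambda}=G$ and $e^{-i\Lambda'}=YG^\dagger$. The path

$$\gamma(s)=\begin{cases}e^{-2is\Lambda},&0\le s\le\frac12,\\ e^{-i(2s-1)\Lambda'}G,&\frac12\le s\le1,\end{cases}$$

runs from $I$ through $G$ to $Y$. Each half of a translate $Y^a\gamma$ is generated by a constant Hamiltonian.

Follow $Y^a\gamma$ for $a=0,\dots,d-1$, and then repeat the first half of $\gamma$. This *zigzag* has $2d+1$ steps and ends at $G$. Give the first and last steps duration $\tau/(4d)$ and all others duration $\tau/(2d)$. The total duration is $\tau$, and the contribution is

$$\tau\int_0^1\gamma(s)^\dagger\Big[\frac1d\sum_{a=0}^{d-1}Y^{-a}EY^a\Big]\gamma(s)\,ds. \tag{B1}$$

The cost is at most $\pi^2[2d(2d-1)+8d]/\tau=2\pi^2d(2d+3)/\tau$.

If $Y$ is the cyclic shift of the computational basis, the bracket vanishes for every traceless diagonal $E$. Taking $\tau=1$ proves the upper bound in Eq. (16).

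### 2. Loops

From now on, work in an eigenbasis of $G$. With $F$ the discrete Fourier transform, define

$$A=2\pi\sum_{a=0}^{d-1}\Big(a-\frac{d-1}2\Big)|a\rangle\langle a|,\qquad B=FAF^\dagger.$$

Both have squared norm $\ell^2=\pi^2(d^2-1)/3$. Up to phases, $Z=e^{-iA/d}$ and $X=e^{-iB/d}$ are clock and shift matrices. The maps

$$\mathcal D(E)=\frac1d\sum_{a=0}^{d-1}Z^{-a}EZ^a,\qquad\mathcal C(E)=\frac1d\sum_{b=0}^{d-1}X^{-b}EX^b$$

keep the diagonal of $E$ in the eigenbases of $A$ and $B$, respectively. They satisfy

$$\mathcal C\mathcal D(E)=\mathcal D\mathcal C(E)=\mathrm{Tr}(E)\,I/d. \tag{B2}$$

The *$A$-loop at $W$* is the path $e^{-isA}W$ for $0\le s\le1$. It returns to $W$, and the average of $U^\dagger EU$ along it is $W^\dagger\mathcal D(E)W$. Likewise, the $B$-loop at $W$ has average $W^\dagger\mathcal C(E)W$. A loop traversed uniformly in time $\tau$ costs $\ell^2/\tau$.

Both pulses below use the zigzag with $Y=Z$, diagonal $\Lambda,\Lambda'$, and $\tau=1/(2d)$. Since $\gamma$ is diagonal, this zigzag contributes $\mathcal D(E)/(2d)$, exactly as an $A$-loop at $I$ would. It costs at most $4\pi^2d^2(2d+3)\le14\pi^2d^3$.

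### 3. Few steps

Give every loop total duration $1/(2d)$.

1. Traverse the $B$-loop at $I$ in $d$ equal steps. At each $X^b$ with $1\le b\le d-1$, insert an $A$-loop as a single step. This uses $2d-1$ steps.
2. Traverse the zigzag. At each $Z^a$ with $1\le a\le d-1$, insert a $B$-loop as a single step. This uses $3d$ steps.

The pulse has $5d-1$ steps, lasts unit time, and ends at $G$. The $A$-loops and the zigzag contribute $\mathcal C\mathcal D(E)/2$, and the $B$-loops contribute $\mathcal D\mathcal C(E)/2$. Eq. (B2) proves Theorem 2(a). The total cost obeys

$$\mathcal A^2\le2d(2d-1)\ell^2+14\pi^2d^3\le\frac{\pi^2}3(2d^2+11d)^2.$$

### 4. Low effort

To halve the leading effort, we keep only the $B$-loop at $I$ and cancel its contribution by varying the speed along the $A$-loops.

Let $\beta=1/(4\pi d)$. Split an $A$-loop into $2d$ equal arcs with midpoints $s_m=(m+\frac12)/(2d)$, where $0\le m<2d$. Define the real numbers

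$$g_m=\sum_{|n|<d}\frac{e^{2\pi ins_m}}{\sigma_n},\qquad\sigma_n=\frac{\sin(\pi n/2d)}{\pi n/2d},\qquad\sigma_0=1.$$

Since $\sigma_n\ge2/\pi$, we have $|\beta g_m|\le1/4$. Discrete Fourier orthogonality gives

$$\frac1{2d}\sum_mg_m\,\sigma_ne^{2\pi ins_m}=1\quad(|n|<d),\qquad\frac1{2d}\sum_mg_m^2\le\frac{\pi^2d}2. \tag{B3}$$

For $\kappa\in\{\frac12,1\}$, traverse arc $m$ in the positive time $(\kappa-\beta g_m)/(2d^2)$. Averaging over this arc multiplies $E_{ab}$ by $\sigma_ne^{2\pi ins_m}$, where $n=a-b$. By Eq. (B3), the modulated loop at $W$ contributes

$$\frac1d\,W^\dagger\big[\kappa\,\mathcal D(E)-\beta E\big]W.$$

The pulse has three parts.

1. Run a modulated loop at $I$ with $\kappa=\frac12$.
2. Traverse the $B$-loop at $I$ in $d$ equal steps of total duration $\beta$. At each $X^b$ with $1\le b\le d-1$, insert a modulated loop with $\kappa=1$.
3. Traverse the zigzag to $G$.

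The contributions sum to

$$\beta\,\mathcal C(E)+\mathcal C\big(\mathcal D(E)-\beta E\big)=\mathrm{Tr}(E)\,I/d.$$

The pulse is thus universally robust, and setting $E=I$ confirms that it lasts unit time.

A modulated loop costs $d\ell^2$ times the mean over $m$ of $(\kappa-\beta g_m)^{-1}$. For $\kappa=\frac12$, this mean is at most $4$. For $\kappa=1$, use $(1-y)^{-1}\le1+y+\frac43y^2$ for $|y|\le\frac14$. By Eq. (B3), the mean is at most $1+\beta+1/(24d)\le1+1/d$. Hence

$$\mathcal A^2\le(d^2-1)\ell^2+4d\ell^2+4\pi d\ell^2+14\pi^2d^3\le\frac{\pi^2}3(d^4+59d^3).$$

This proves the upper bound in Eq. (15).

## Appendix C: Bounds on steps and effort

Set $t_f=1$ and $f_{ab}(t)=\sqrt d\,U_{ab}(t)$. Universal robustness means that $\int_0^1U^\dagger EU\,dt=\mathrm{Tr}(E)I/d$ for all $E$. Taking $E=|a\rangle\langle a'|$ shows that the $d^2$ functions $f_{ab}$ are orthonormal. Under robustness to diagonal errors, $E=|a\rangle\langle a|$ shows that the $d$ functions in each row are orthonormal.

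### 1. Steps

Since the $f_{ab}$ are linearly independent, the matrices $U(t)$ span a space of dimension $d^2$. During step $k$, they lie in the span of the spectral projectors of $H_k$ multiplied by $U_k$. That space has dimension at most $d$ and contains the initial point $U_k$. Each step therefore adds at most $d-1$ dimensions, so $d^2\le1+N(d-1)$. This proves Theorem 2(b).

For part (c), define

$$\Phi(E)=\sum_kw_kU_k^\dagger\hat S_k(E)U_k,\qquad J=\sum_{a,b}|a\rangle\langle b|\otimes\Phi(|a\rangle\langle b|).$$

Each term of Eq. (4) contributes a matrix of rank at most one to $J$, so $\operatorname{rank}J\le Nr$. If $\hat{\mathcal E}_U=0$, then $\Phi(E)=\mathrm{Tr}(E)Q/d$, and $J=I\otimes Q/d$ has rank $d^2$. Thus $Nr\ge d^2$.

When $Q=I$, we have $\mathrm{Tr}J=d$ and $\mathrm{Tr}(J^\dagger J)=1+(d^2-1)\hat{\mathcal E}_U$. The inequality $|\mathrm{Tr}J|^2\le\operatorname{rank}(J)\,\mathrm{Tr}(J^\dagger J)$ gives Eq. (13).

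### 2. Effort

Let $\chi_0=1$ and $\chi_n=\sqrt2\cos(\pi nt)$ for $n\ge1$. Expanding $f'$ in sines and integrating by parts gives

$$\|f'\|_2^2=\sum_n\pi^2n^2|\langle\chi_n,f\rangle|^2,$$

with no boundary condition on $f$. For an orthonormal family of $m$ functions, the weights $\sum_f|\langle\chi_n,f\rangle|^2$ are at most one and sum over $n$ to $m$. The mean of $\|f'\|_2^2$ over the family is therefore at least

$$\frac{\pi^2}m\sum_{n=0}^{m-1}n^2\ge\frac{\pi^2}3(m-1)^2.$$

The Schrödinger equation gives $\mathcal A^2=d^{-2}\sum_{a,b}\|f_{ab}'\|_2^2$. Taking $m=d^2$ proves the lower bound in Eq. (15). Taking $m=d$ in each row proves the lower bound in Eq. (16).
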